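\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cum}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}
\title{Long-range correlations of three and more levels at the mobility edge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the spectrum at the Anderson transition in $d>2$ dimensions has
long-range correlations that the two-level function does not detect. Let $\nu$
be the correlation length exponent and $\gamma=1-(\nu d)^{-1}$. The three-level
correlation function decays as $S^{-\gamma}$ with the distance $S$ of one level
from the other two, and two groups of levels are correlated as $S^{1-2\gamma}$.
Consequently, in a window containing $\bar N\gg1$ levels on average, the sum of
spacing ratios has a variance $\propto\bar N^{1+2/\nu d}$, and the $k$th cumulant
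of the level number contains a term $\bar N^{(k-2)/\nu d}$. The exponents are
derived from one-parameter scaling. The amplitudes are calculated in
$d=2+\epsilon$ and are nonzero. An exact inequality independently requires a
superlinear variance across the critical region.
\end{abstract}

\maketitle

Level statistics distinguishes the phases of a disordered system without any
reference to wave functions or contacts. It is of the Wigner-Dyson type in a
metal \cite{Ef,AS} and Poissonian in an insulator. At the Anderson transition it
takes a third, size-independent form \cite{AZKS,Shk}.

Kravtsov, Lerner, Altshuler and Aronov (KLAA) \cite{KLAA} proposed that this
third statistics carries the correlation length exponent $\nu$. For the number
$N$ of levels in a window with mean $\bar N\gg1$ they obtained a variance
$\propto\bar N^{\gamma}$, where
\begin{equation}
\gamma=1-y,\qquad y\equiv\frac1{\nu d}.
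\label{y}
\end{equation}
The leading term was soon found to be linear, $\chi\bar N$ \cite{AM}. This reduced
$\bar N^\gamma$ to a correction, whose derivation has itself been questioned
(see Ref.~\cite{Mir}). Later work has concentrated on the compressibility $\chi$
and its relation to multifractality \cite{CKL,BG,JH}. Correlations of more than
two levels have been studied numerically \cite{ZK}. They are usually modelled by
free fermions at a finite temperature \cite{MNS,JH} or by a plasma with
short-range repulsion \cite{BGS}. In both models distant parts of the spectrum
are independent and $\nu$ plays no role.

We will show that at a real mobility edge distant parts of the spectrum are
strongly dependent, and that $\nu$ fixes the \emph{leading} asymptotics of their
correlations. Measure energies from the mobility edge in units of the mean level
spacing $\Delta$, and let $\varrho(s)=\sum_i\delta(s-\lambda_i)$. By a local
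statistic $X(s)$ we mean a function of the levels near $s$. Examples are
$\varrho(s)\varrho(s+\sigma)$ and $\sum_i\delta(s-\lambda_i)r_i$, where
$r_i\in[0,1]$ is the ratio of the smaller to the larger spacing adjacent to
$\lambda_i$ \cite{OH}. The mean $\langle X\rangle$ depends on the scaling variable
$u\propto(E-E_c)L^{1/\nu}$, where $L$ is the sample size and $u>0$ in the metal.
Write $X'=\partial_u\langle X\rangle|_{u=0}$. Exactly at the mobility edge, for
any local statistics $X,Y$ and $|S|\gg1$, the connected correlations are
\begin{align}
\cum{\varrho(S)X(0)}&\simeq A\,X'\,|S|^{-\gamma},\label{r1}\\
\cum{Y(S)X(0)}&\simeq B\,X'Y'\,|S|^{1-2\gamma},\label{r2}
\end{align}
with constants $A$ and $B$ that do not depend on $X$ or $Y$. It follows that
$X_{\bar N}=\int_0^{\bar N}X(s)\,ds$, for instance the sum of the spacing ratios
in the window, has the variance
\begin{equation}
\Var X_{\bar N}\simeq\frac{B\,X'^2}{y(1+2y)}\;\bar N^{\,1+2/\nu d}.
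\label{r3}
\end{equation}
The level number is exceptional, because the density of states is not critical
and $\varrho'=0$. There the exponent appears in the higher cumulants:
\begin{equation}
\cum{N^k}=\chi_k\bar N+\bigl[a_k+o(1)\bigr]\bar N^{\,(k-2)/\nu d},\qquad k\ge3 .
\label{r4}
\end{equation}
In $d=2+\epsilon$, with $u=g/g_*-1$ the relative deviation of the conductance
from its critical value, the leading order in $\epsilon$ at fixed $k$ is
\begin{equation}
A=\frac{\epsilon^2}{8},\qquad B=\frac{\epsilon}{4},\qquad
a_k=(-1)^{k-1}\frac{k(k-1)(k-3)!}{\pi^2}\Bigl(\frac\epsilon4\Bigr)^{k-2}.
\label{amp}
\end{equation}

Equations (\ref{r1})--(\ref{amp}) are our main result and, to our knowledge, are
new. For $d=3$, where $\nu\approx1.57$ \cite{SO}, the tails decay as $S^{-0.79}$
and $S^{-0.58}$. The variance (\ref{r3}) grows as $\bar N^{1.42}$, faster than for
independent levels. Thus $\nu$ can be read from a leading power law at a single
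point of the phase diagram.

These results are derived within the scaling theory of localization, from two
assumptions stated below. They are not mathematical theorems. We show that the
amplitudes are nonzero only near $d=2$; in $d=3$ we know of no symmetry that
would make them vanish.

We consider the orthogonal class and a periodic cube, in the limit used by KLAA:
\begin{equation}
L\to\infty\ \text{ at fixed }S,\ \bar N,\qquad\text{followed by}\qquad |S|,\bar N\gg1 .
\label{lim}
\end{equation}
Here $\Delta=(\rho L^d)^{-1}$ and $\rho$ is the mean density of states. The Harris
criterion $\nu>2/d$ \cite{Har,CCFS} gives $y<1/2$. The variation of $u$ across the
window is of order $\bar NL^{1/\nu-d}$ and vanishes in this limit.

We first show, with no use of field theory, that a linear law for
$\Var X_{\bar N}$ cannot hold throughout the critical region. The argument is the
Cram\'er-Rao inequality, used in the manner of Chayes, Chayes, Fisher and Spencer
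\cite{CCFS}. Take a lattice model whose $L^d$ site energies $v_x$ are independent,
with an absolutely continuous density $p$ and $I=\int p'^2/p<\infty$. Let
$h_E(v)=\sum_{\lambda_i\le E}r_i$, with $r_i=0$ where the ratio is undefined, and
let $f(E)=L^{-d}\partial_E\langle h_E\rangle$. A uniform shift of the potential
does not change the ratios, so
$\langle h_E\rangle=\int h_0(v)\prod_xp(v_x+E)\,dv_x$. Differentiation gives
\begin{equation}
L^df(E)=\Bigl\langle h_E\sum_x\frac{p'(v_x)}{p(v_x)}\Bigr\rangle .
\end{equation}
The sum over $x$ has zero mean and variance $IL^d$. By the Cauchy-Schwarz
inequality, the sum of ratios $h_{E_2}-h_{E_1}$ in any window obeys
\begin{equation}
\Var\,(h_{E_2}-h_{E_1})\ \ge\ \frac{L^d}{I}\,\bigl[f(E_2)-f(E_1)\bigr]^2 .
\label{CR}
\end{equation}

This inequality is rigorous. At a sharp transition $f$ changes by a fixed amount
over a window of vanishing width $\omega$, which contains $\bar N=\rho L^d\omega$
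levels. The variance per level is then at least ${\rm const}/\omega$, and
diverges. For $\omega\sim L^{-1/\nu}$ the bound is ${\rm const}\cdot\bar N^{1/\gamma}$.
Extended to this widest critical window, Eq.~(\ref{r3}) is compatible with the
bound precisely when $(1+2y)(1-y)\ge1$, which is the Harris condition. The bound
does not determine the behavior in the limit (\ref{lim}), to which we now proceed.

Spectral correlation functions are generated by
$\langle\prod_a\det(z_a-H)^{n_a}\rangle$, since
\begin{equation}
\Tr G(z)\equiv\Tr(z-H)^{-1}
=\partial_z\frac{\det(z-H)}{\det(z'-H)}\bigg|_{z'=z}
\label{src}
\end{equation}
and $\varrho=-\pi^{-1}{\rm Im}\Tr G$. A local statistic $X(s)$ is generated by a
\emph{group} of such ratios with energies close to $s$. (The spacing ratio reduces
to a series of products of densities by inclusion-exclusion.) The multiplicities
$n_a$ of such a group add up to zero in each half-plane. The average is given by
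the $\sigma$ model \cite{Weg,Ef} with action
\begin{equation}
{\cal S}=\frac{\pi\rho}{8}\int d^dr\,\tr\bigl[D(\nabla Q)^2+4i\hat zQ\bigr].
\label{sm}
\end{equation}
Here $D$ is the diffusion coefficient, $\hat z={\rm diag}(z_a)$, and $Q$ is a
quaternion matrix unitarily equivalent to
$\Lambda={\rm diag}({\rm sgn\,Im}\,z_a)$. The unit quaternion has trace 2.
Determinants in the denominator turn traces into supertraces.

We begin in the metal, where the coupling between distant energies can be
calculated directly. Take two groups, $c=1,2$, at energies differing by
$\Omega=E_1-E_2$, and write
\begin{equation}
Q=T\Lambda e^{-W}T^{-1},\quad
T=\begin{pmatrix}T_1&0\\0&T_2\end{pmatrix},\quad
W=\begin{pmatrix}0&w\\-w^\dagger&0\end{pmatrix},\quad
\Lambda_1w=-w\Lambda_2 .
\end{equation}
The fields $Q_c=T_c\Lambda_cT_c^{-1}$ describe the separate groups and $w$ connects
them. Split $T^{-1}\nabla T={\cal A}+V$ into parts that commute and anticommute
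with $\Lambda$, and let ${\cal D}=\nabla+[{\cal A},\,\cdot\,]$. Then
\begin{equation}
\tr(\nabla Q)^2=-4\tr V^2-\tr({\cal D}W)^2+\tr[W,V]^2+O(W^3).
\end{equation}
Terms linear in $W$ are absent because they are off-diagonal in $c$. Terms with one
$V$ and two $W$ are absent because they anticommute with $\Lambda$. The first term
gives the Lagrangians of the two groups, ${\cal L}_c=-\frac12\pi\rho D\tr V_c^2$.
The other two, together with the $\hat z$ term, give
$\frac14\pi\rho\int\tr w^\dagger{\cal K}w$, where
\begin{equation}
{\cal K}=-D{\cal D}^2-i\Omega\Lambda_1+U,\qquad
Uw=D\bigl(V_1^2w+wV_2^2-2V_{1\mu}wV_{2\mu}\bigr).
\label{K}
\end{equation}
We have dropped the energy differences within each group. They do not affect the
terms calculated below.

The retarded-advanced block of $w$ has the propagator
$P_\Omega(q)=(Dq^2-i\Omega)^{-1}$, and the advanced-retarded block has
$P_{-\Omega}$. Both are short ranged. Integration over the quaternion matrix $w$
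adds $\frac12\Tr\ln{\cal K}$ to the action, where ${\cal K}$ now acts on
unconstrained complex matrices of the same size.

Let the second group first consist of $n$ retarded determinants at the energy $z$,
with $E_1=0$. Then $V_2=0$, and $w$ has $2n$ columns and advanced rows only. Each
diagonal block of $V_1^2$ carries half of its trace. The first order in $U$ is
therefore $\frac12nD\tr V_1^2\int_qP_z$, where $\int_q=\int d^dq/(2\pi)^d$. This
term changes the conductance $g=2\pi\rho DL^{d-2}$ seen by the first group:
\begin{equation}
\frac{\delta g}{g}=-\frac{n}{\pi\rho}\int_qP_z(q).
\label{dg}
\end{equation}

Next let both groups have zero net multiplicity. The first order then vanishes.
The second order, $-\frac14\Tr({\cal K}_0^{-1}U)^2$ with
${\cal K}_0=-D\nabla^2-i\Omega\Lambda_1$, contains two terms that involve both
groups. The product of the first two terms of $U$ gives
\begin{equation}
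-\tfrac14D^2\,\tr V_1^2\,\tr V_2^2\;{\rm Re}\!\int_qP_\Omega^2 .
\end{equation}
The last term of $U$ exchanges the two blocks of $w$, and its square gives
\begin{equation}
-2D^2\,t_{1\mu\nu}t_{2\mu\nu}\int_q|P_\Omega|^2,\qquad
t_{c\mu\nu}=\tr V_{c\mu}^{RA}V_{c\nu}^{AR}.
\end{equation}
The scalar part of $t_{c\mu\nu}$ is $\delta_{\mu\nu}\tr V_c^2/2d$. Its traceless
part is the stress tensor, which couples only to the anisotropy of the sample. The
gauge fields ${\cal A}_c$ are traceless and couple the groups only at higher order
in gradients. The scalar coupling is thus
\begin{equation}
\delta{\cal S}=-\Gamma\!\int d^dr\,{\cal L}_1{\cal L}_2,\qquad
\Gamma=\frac1{\pi^2\rho^2}\int_q\Bigl[{\rm Re}\,P_\Omega^2+\frac2d|P_\Omega|^2\Bigr].
\label{Gam}
\end{equation}
Equivalently, the spatial averages of $\delta g/g$ at the two energies have the
covariance $\Gamma/L^d$. As a check, the two terms in $\Gamma$ are the
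density-of-states and diffusion-coefficient contributions to mesoscopic conductance
fluctuations \cite{AS,LSF}.

At the mobility edge we replace perturbation theory by two standard assumptions
\cite{Weg76,EM}.

(i) One-parameter scaling holds. The theory is at a fixed point, at which energy
differences scale as $L^{-d}$. At fixed values of $s$, the only relevant coupling
allowed by symmetry is $u$, which is conjugate to a local operator ${\cal O}({\bf r})$.
All other couplings $u_j$ scale as $L^{dy_j}$ with $y_j\le0$.

(ii) Modes connecting energies that differ by $\Omega$ have a finite correlation
length $L_\Omega=(\rho|\Omega|)^{-1/d}$. Integrating them out therefore produces
local terms, as it did above. This is the analog of the decoupling of heavy
particles \cite{AC}.

To derive Eq.~(\ref{r1}), multiply $X(0)$ by the ratio in Eq.~(\ref{src}), with $z$
and $z'$ in the upper half-plane and $|z|\gg\Delta$. These two determinants have no
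soft modes of their own. By (ii), their only effect on the group that generates $X$
is to shift its local couplings. The shifts vanish at $z'=z$, so the derivative in
Eq.~(\ref{src}) is given exactly by the first order in them.

A local coupling cannot depend on $L$. In the limit (\ref{lim}) it cannot depend on
the microscopic length either, so it is a power of $L_z$ fixed by its dimension.
At the scale $L$, the shift of $u$ is then proportional to
$(L/L_z)^{1/\nu}=|z/\Delta|^y$. Analyticity in $z$ fixes the phase. In units of
$\Delta$,
\begin{equation}
\cum{\Tr G(z)\,X}=b\,X'\,\partial_z(-iz)^y
+\sum_jb_j\,z^{y_j-1}\,\frac{\partial\langle X\rangle}{\partial u_j}.
\label{ope}
\end{equation}
The constant $b$ is real. Indeed, the action (\ref{sm}) is real for imaginary
energies, and so is the coupling that it induces. By (i), the sum over $j$ is
$O(1/|z|)$. Setting $z=S+i0$ and taking the imaginary part, we obtain
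Eq.~(\ref{r1}) for either sign of $S$, with
\begin{equation}
A=\frac{b\,y}{\pi}\,\sin\frac{\pi y}{2}.
\label{A}
\end{equation}
Integration of Eq.~(\ref{ope}) over $z$ gives a form that we will need later. To
first order in $n$, and up to a $z$-independent constant, the factor
$\det(z-H)^n$ detunes the levels near zero by
\begin{equation}
u=n\,b\,(\mp iz)^y,\qquad {\rm Im}\,z\gtrless0 .
\label{u}
\end{equation}

For $X=\varrho$ the leading term of Eq.~(\ref{ope}) is absent, so the two-level
function $R(\sigma)=\cum{\varrho(0)\varrho(\sigma)}$ has no $|\sigma|^{-\gamma}$
tail. For $X=\varrho(0)\varrho(\sigma)$ we find
\begin{equation}
\cum{\varrho(0)\varrho(\sigma)\varrho(S)}\simeq A\,\partial_uR(\sigma)\,|S|^{-\gamma}.
\label{R3}
\end{equation}
When $\sigma$ is also large, $R$ is a sum over independent volumes of size
$L|\sigma|^{-1/d}$, so that $|\sigma|R$ is a function of $u|\sigma|^{-y}$. Hence
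$\partial_uR\propto|\sigma|^{\gamma-2}$. This is the form of the KLAA tail. In
Eq.~(\ref{R3}) it appears because the third level moves the other two away from
criticality.

To derive Eq.~(\ref{r2}), let two groups generate $X(0)$ and $Y(S)$. At distances
larger than $L_\Omega$, with $\Omega=S\Delta$, they are described by two copies of
the critical theory. The copies are coupled by products of local operators, one
from each copy. No term can involve the operator ${\cal O}$ of one copy alone,
because the determinants of the other group cancel identically when their energies
coincide. The most relevant coupling is therefore
\begin{equation}
\delta{\cal S}=-\tilde\Gamma\int d^dr\,{\cal O}_1{\cal O}_2,\qquad
\tilde\Gamma=B\,L_\Omega^{\,d-2/\nu}.
\label{OO}
\end{equation}
The power of $L_\Omega$ follows from the dimension $d-1/\nu$ of ${\cal O}$.

By the Harris criterion this coupling is weak at the scale $L$, so we may expand in
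it. In the first order the two averages factorize. By translational invariance, an
insertion of ${\cal O}_1({\bf r})$ into $\langle X\rangle$ gives $L^{1/\nu-d}X'$.
Hence
\begin{equation}
\cum{Y(S)X(0)}\simeq\tilde\Gamma\,L^d\,L^{2/\nu-2d}\,X'Y'
=B\,X'Y'\Bigl(\frac{L_\Omega}{L}\Bigr)^{d-2/\nu},
\label{pp}
\end{equation}
which is Eq.~(\ref{r2}). Replacing one ${\cal O}$ by another operator gives a
correction $O(|S|^{y-1})$, and the second order in $\tilde\Gamma$ gives
$O(|S|^{4y-2})$. Both are smaller than the leading term.

The exponent $d-2/\nu$ in Eq.~(\ref{pp}) is the one that governs self-averaging at
critical points with irrelevant disorder \cite{Har,AH}. Here the role of that
disorder is played by the mesoscopic fluctuations in volumes of size $L_\Omega$,
which are shared by all energies closer than $\Omega$. As a second check, insert the
metallic values $1/\nu\to d-2$ and $L_\Omega\to(D/|\Omega|)^{1/2}$. Equation (\ref{pp})
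then gives $|\Omega|^{(d-4)/2}$, the known energy correlation of conductance
fluctuations \cite{LSF}.

The amplitudes can now be calculated in $d=2+\epsilon$. The flow is
$dg/d\ln L=\epsilon g-1/\pi$ \cite{Weg}, so to leading order
$g_*=1/\pi\epsilon$, $1/\nu=\epsilon$ and $y=\epsilon/2$. In two dimensions
Eq.~(\ref{dg}) reads $\delta g=-(n/\pi)\ln(L_z/l)$, where $l$ is the mean free path.
The $n$ extra determinants thus add $-n/\pi$ to the flow at scales below $L_z$, and
nothing above. For $u=g/g_*-1$,
\begin{equation}
\frac{du}{d\ln L}=
\begin{cases}\epsilon\,(u-n),&L<L_z,\\ \epsilon\,u,&L>L_z.\end{cases}
\end{equation}
The solution that starts from $u=0$ at the scale $l$ is
\begin{equation}
u=n\,(L/L_z)^{\epsilon}-n\,(L/l)^{\epsilon}.
\end{equation}
The second term does not depend on $z$ and cancels in a ratio of determinants. The
first has the form (\ref{u}) with $b=1+O(\epsilon\ln\epsilon)$, where the correction
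comes from the factor $g_*^{1/d}$ in the precise matching scale. Equation (\ref{A})
now gives $A=y^2/2=\epsilon^2/8$.

For $B$ we need the integrals in Eq.~(\ref{Gam}). They converge at large $q$ and can
be evaluated in $d=2$, where ${\rm Re}\int_qP_\Omega^2=0$ and
$\int_q|P_\Omega|^2=1/(8D|\Omega|)$. The covariance of the detunings at the scale
$L_\Omega$ is thus
\begin{equation}
\frac{\Gamma}{L^d}=\frac1{4\pi g_*|S|}=\frac{\epsilon}{4|S|}.
\end{equation}
Between $L_\Omega$ and $L$ each detuning is multiplied by $|S|^y$. Therefore
$B=\epsilon/4$.

The derivatives $X'$ are nonzero as well. The form factor $K(\tau)$, the Fourier
transform of $R$, equals $1/2\pi g$ for $\tau\ll1/g$ \cite{AS,AM}. Here
$g=g_*(1+u|\tau|^y)$ is taken at the length explored in the time $\tau$. This gives
$\chi=\epsilon/2$, and $\partial_uR=(\epsilon^2/8)|\sigma|^{\gamma-2}$ for
$|\sigma|\gg g_*$. In this range Eq.~(\ref{R3}) becomes
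$(\epsilon^4/64)|\sigma|^{\gamma-2}|S|^{-\gamma}$.

We turn to the fluctuations in a window. Since $2y-1>-1$, the double integral of
Eq.~(\ref{r2}) over the window is dominated by $|S|\sim\bar N$ and gives
Eq.~(\ref{r3}). Integrating Eq.~(\ref{r1}) in the same way, we find
\begin{equation}
\cum{N\,X_{\bar N}}\simeq\frac{2AX'}{y(1+y)}\,\bar N^{1+y}.
\end{equation}
The correlation coefficient of $N$ and $X_{\bar N}$ therefore tends to a universal
constant. Apart from its sign, which is that of $X'$, it does not depend on $X$, and
near $d=2$ it equals $\sqrt\epsilon$. Windows that contain more levels are more
metallic. Any two statistics with $X',Y'\ne0$ become perfectly correlated or
anticorrelated.

Power counting also fixes the distribution of $X_{\bar N}$. As in Eq.~(\ref{OO}), a
vertex ${\cal O}_1\cdots{\cal O}_m$ joining $m\ge2$ groups at distances of order
$\bar N$ carries the factor $\bar N^{1-m+my}\le\bar N^{(m-1)(2y-1)}$. To connect $k$
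groups, the numbers $m-1$ must add up to at least $k-1$. After integration over the
$k$ energies, the $k$th cumulant is thus $O(\bar N^{1+2y(k-1)})$. Its ratio to
$(\Var X_{\bar N})^{k/2}$ is $O(\bar N^{-(1-2y)(k/2-1)})$, which vanishes for $k\ge3$.
The fluctuations are asymptotically Gaussian. As a function of the window length
they form a fractional Brownian motion with the Hurst exponent $1/2+1/\nu d$.

It remains to derive Eq.~(\ref{r4}). For a window with edges $E_1<E_2$,
\begin{equation}
e^{\theta N}=\prod_{c=1,2}
\left[\frac{\det(E_c+i0-H)}{\det(E_c-i0-H)}\right]^{n_c},\qquad
n_1=-n_2=\frac{\theta}{2\pi i},
\end{equation}
which we treat as a power series in $\theta$. Each edge is now a group. At distances
below $L_\Omega$, with $\Omega=\bar N\Delta$, the multiplicities cancel and the theory
is critical. Integrating out the modes that connect the edges has three effects.

First, it produces a constant for each volume $L_\Omega^d$, that is, a term
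$\bar N\psi(\theta)$. Second, it couples the edges as in Eq.~(\ref{OO}), which is a
relative correction of order $\bar N^{2y-1}$. Third, each edge detunes the other. By
Eqs.~(\ref{u}) and (\ref{A}), both detunings equal
\begin{equation}
u_\theta=n_2b\bigl[(-i\bar N)^y-(i\bar N)^y\bigr]=\theta\,\frac Ay\,\bar N^y
\end{equation}
to first order in $\theta$. Therefore
\begin{equation}
\ln\langle e^{\theta N}\rangle\simeq\bar N\psi(\theta)+\Phi(\theta,u_\theta),\qquad
\Phi(\theta,u)=\tfrac12\theta^2C(u)+O(\theta^3).
\label{gen}
\end{equation}
Here $\Phi$ is the contribution of the two edge theories, and it is regular in $u$
because the sample is finite. It has no term linear in $\theta$, since
$\langle N\rangle$ does not depend on $u$. The function $C(u)$ is the
$\bar N$-independent term in the number variance of a sample detuned by $u$.

In the coefficient of $\theta^k$ in $\Phi$, the highest power of $\bar N$ arises when
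$k-2$ factors of $\theta$ come from $u_\theta$. All other terms, including the
corrections to $u_\theta$ and to its exponent, are smaller by at least $\bar N^{-y}$,
up to logarithms. This gives Eq.~(\ref{r4}), with $\chi_k=\psi^{(k)}(0)$ and
\begin{equation}
a_k=\frac{k(k-1)}2\,C^{(k-2)}(0)\Bigl(\frac Ay\Bigr)^{k-2}.
\label{ak}
\end{equation}

Near $d=2$ the number variance is
$(2/\pi^2)\int_0^\infty K(\tau)\,\tau^{-2}\sin^2(\pi\bar N\tau)\,d\tau$. The
Wigner-Dyson ramp $K=2\tau$ extends from $\tau\sim1/g$ to $\tau\sim1$, so
$C=(2/\pi^2)\ln g+{\rm const}$ to leading order. Inserting $g=g_*(1+u)$ and
$A/y=\epsilon/4$ into Eq.~(\ref{ak}) completes Eq.~(\ref{amp}). In any dimension, a
cumulant of order $k>2+\nu d$ grows faster than $\bar N$ unless its coefficient
$a_k$ vanishes. In $d=3$ this applies to $k\ge7$.

We close with the question raised at the end of Ref.~\cite{KLAA}, whether the critical
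levels form a classical gas. In such a gas the integral of $\cum{\varrho(S)X(0)}$ over
$S$ is the response of $\langle X\rangle$ to the chemical potential. By Eq.~(\ref{r1})
it diverges as $S^{1/\nu d}$, although the compressibility $\chi$ is finite. This
excludes every gas whose two-level function has a finite response to the chemical
potential, in particular the short-range plasma models \cite{BGS}.

It also excludes every determinantal process with a Hermitian kernel $k$, including
free fermions at a finite temperature \cite{MNS}. For such a process the three-level
cumulant is $2\,{\rm Re}\,k(0,\sigma)k(\sigma,S)k(S,0)$. This is integrable in $S$ by
the Cauchy-Schwarz inequality, whereas Eq.~(\ref{R3}) is not. Such models may
approximate the spacing distribution and the two-level function well \cite{JH}, but
they cannot be the statistics of the mobility edge. The simplest test is the average
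spacing ratio in a window of $\bar N$ levels at the three-dimensional transition. Its
sample-to-sample fluctuations should decay as $\bar N^{-0.29}$ instead of
$\bar N^{-1/2}$.

\end{document}
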